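# Normalized positive solutions of mass-subcritical Schrödinger equations with large, slowly decaying potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lancelotti and Molle found one positive solution of $-\Delta u+(\lambda+V)u=u^{p-1}$ with prescribed mass in an exterior domain, provided that $V\ge0$ is small or decays exponentially at a sufficiently high rate. We treat potentials of arbitrary size that do not decay exponentially. If such a potential is $o(|x|^{-2})$ or belongs to $L^{N/2}$, we obtain infinitely many positive solutions for every mass and every exterior domain, without symmetry. For radial data we find the sharp decay condition: $V=o(|x|^{-\alpha_*})$, with $\alpha_*=\frac{2(p-2)}{4-(N-1)(p-2)}$, gives a solution for every mass, whereas $V=O(|x|^{-\alpha_*})$ does not.

## 1. Introduction

Let $N\ge2$ and $2<p<2+4/N$. Let $\Omega\subset\mathbb R^N$ be an *exterior domain*, that is, a connected open set with compact, possibly empty, complement. Given $\rho>0$, we seek weak solutions $(\lambda,u)\in\mathbb R\times H^1_0(\Omega)$ of
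$$-\Delta u+(\lambda+V)u=u^{p-1}\ \text{ in }\Omega,\qquad u\ge0,\qquad \int u^2=\rho^2. \tag{$P_\rho$}$$
We assume
$$V\ge0,\qquad V\in L^q_{\rm loc}(\mathbb R^N),\qquad \|V\|_{L^q(B_1(z))}\to0\ \text{ as }|z|\to\infty, \tag{V}$$
with $q=N/2$ if $N\ge3$ and some $q>1$ if $N=2$. If $V$ is locally integrable to a power greater than $N/2$, solutions are strictly positive by Harnack's inequality.

### Previous results

The strongest results I know for general $V\ge0$ and $\Omega$ are those of Lancelotti and Molle [LM], which extend work of Zhang and Zhang [ZZ] on small obstacles. For $V\in L^q(\mathbb R^N)$, $q\ge N/2$ ($q>1$ if $N=2$), vanishing at infinity, they obtain one solution in each of two cases:

* [LM, Theorem 1.1]: $\int V|x|^{N-1}e^{d_\rho|x|}<\infty$, for an explicit $d_\rho>0$ that tends to infinity with $\rho$.
* [LM, Theorem 1.2]: $\|V\|_q$ is below a threshold depending on $q,\Omega,\rho$.

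Later work in exterior domains treats $V=0$, either outside a ball [SH] or with mass-supercritical powers [AM]. For large mass there are solutions concentrating at nondegenerate critical points of $V$ [PPVV]. Infinitely many normalized multibump solutions are known for periodic potentials [AcW] and for the logarithmic equation [LWZ]. None of these results decides whether $(P_\rho)$ is solvable for all $\rho$ when $V=A(1+|x|^2)^{-\alpha/2}$ and $A$ is large.

### New results

Put
$$s=\frac{2(p-2)}{4-N(p-2)},\qquad \alpha_*=\frac{2s}{2+s}=\frac{2(p-2)}{4-(N-1)(p-2)}\in(0,2),$$
$$M_V(R)=R^{2-N}\sup_{|z|\ge2R}\int_{B_R(z)}V,\qquad \delta(V)=\sup\Big(\{0\}\cup\Big\{t>0:\int Ve^{t|x|}<\infty\Big\}\Big).$$
Thus $\delta(V)=0$ means that $V$ has no exponential moment.

**Theorem 1.** *There are $a_0,c_0>0$, depending only on $N$ and $p$, with the following property. Let $V$ satisfy* (V)*, and suppose that for some $R_0>0$*
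$$\mathbb R^N\setminus\Omega\subset B_{R_0},\qquad M_V(R)\le a_0\quad\text{for all }R\ge R_0. \tag{1.1}$$

*(a) If $\delta(V)=0$, then $(P_\rho)$ has infinitely many solutions for every $\rho>0$. More precisely, for every large $k$ it has a $k$-bump solution with $\lambda\asymp k^{-s}$.*

*(b) If $\delta(V)<c_0/R_0$, then $(P_\rho)$ has a solution with $\lambda>0$ for every $\rho>0$.*

*(c) For any value of $\delta(V)$, $(P_\rho)$ has a solution with $\lambda>0$ whenever $\rho^s\le c_0/R_0$.*

If $V=o(|x|^{-2})$, or if $V\in L^r$ outside a ball for some $1\le r\le N/2$, then $M_V(R)\to0$. So (1.1) holds for some $R_0$, however large $V$ and the obstacle are.

For $N\ge3$, part (a) therefore applies to a dense $G_\delta$ subset of the cone $\{V\in L^{N/2}:V\ge0\}$, simultaneously for all $\Omega$ and $\rho$. Indeed, the sets $\{\int Ve^{|x|/n}\le n\}$ are closed by Fatou's lemma, and adding $\varepsilon(1+|x|)^{-3}$ shows that they have empty interior.

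**Theorem 2.** *Let $\Omega$ and $V$ be radially symmetric, let* (V) *hold, and let $V=o(|x|^{-\alpha_*})$ at infinity. Then $(P_\rho)$ has a solution for every $\rho>0$. It has infinitely many if $\delta(V)=0$.*

**Theorem 3.** *Let $\Omega$ be any exterior domain and $V=A(1+|x|^2)^{-\alpha/2}$, with $A>0$ and $0<\alpha\le\alpha_*$. Then $(P_\rho)$ has no solution for all sufficiently small $\rho$.*

For this potential, on $\mathbb R^N$ or outside a ball centered at $0$, it follows that **$(P_\rho)$ is solvable for every $\rho$ if and only if $\alpha>\alpha_*$.** For $N=p=3$ the threshold is the Coulomb rate $\alpha_*=1$. Moreover, $\alpha_*\to2$ as $p\to2+4/N$. So, among conditions independent of $p$, the decay exponent $2$ and the Lebesgue exponent $N/2$ allowed by Theorem 1 are optimal.

One case under (1.1) is not settled here. It consists of nonradial data with $c_0/R_0\le\delta(V)\le d_\rho$ and $\rho^s>c_0/R_0$. The range $\delta(V)>d_\rho$ is the one treated by [LM, Theorem 1.1].

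### Method

We divide the mass among $k$ solitons. Each has width of order $k^{s/2}$, and on that scale the obstacle and the potential are small in a capacitary sense. We then maximize a reduced energy over the positions of the solitons.

For fixed frequency and small potentials, this maximization is due to Cerami, Passaseo and Solimini [CPS], and its Lyapunov–Schmidt form to Ao and Wei [AoW]. Polygonal configurations come from Wei and Yan [WY]. We need a reduction that is uniform in $k$, allows obstacles and potentials that are not pointwise small, and fixes the mass exactly. It is proved in Sections 2 and 3.

## 2. A reduction uniform in the number of bumps

In Sections 2 and 3, constants depend only on $N$ and $p$ unless stated otherwise.

### 2.1. Setting

Let $f(t)=t_+^{p-1}$ and $F(t)=t_+^p/p$. Let $Q_\lambda$ be the positive radial $H^1$ solution of $-\Delta Q+\lambda Q=Q^{p-1}$ in $\mathbb R^N$. We take $\lambda\in I=[1/2,2]$ and write a dot for $\partial_\lambda$. We use the following classical facts [K, CGNT].

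* $Q_\lambda(y)=\lambda^{1/(p-2)}Q_1(\sqrt\lambda y)$ is radially decreasing and comparable to $(1+|y|)^{-(N-1)/2}e^{-\sqrt\lambda|y|}$. The functions $\nabla Q_\lambda,\dot Q_\lambda,\nabla\dot Q_\lambda$ are $O((1+|y|)e^{-\sqrt\lambda|y|})$.
* The operator $A_\lambda=-\Delta+\lambda-f'(Q_\lambda)$ has Morse index one, and its kernel is spanned by the $\partial_jQ_\lambda$.

With $m=\int Q_1^2$ we have $\int Q_\lambda^2=m\lambda^{1/s}$.

Fix $Z(y)=y\,z_0(y)$, where $z_0\in C_c^\infty(B_1)$ is radial, nonnegative and nonzero. The matrix $\int Z_j\partial_iQ_\lambda$ is a negative multiple of the identity. Uniformly in $\lambda\in I$,
$$\langle A_\lambda h,h\rangle\ge c\|h\|_{H^1}^2-C\Big(\int hQ_\lambda^{p-1}\Big)^2\qquad\text{if }\int hZ=0. \tag{2.1}$$
To see this, note that $A_\lambda Q_\lambda=-(p-2)Q_\lambda^{p-1}$. Hence the form is nonnegative on $\{\int hQ_\lambda^{p-1}=0\}$ and vanishes there only on the kernel. As a compact perturbation of a coercive form, it is coercive once we also impose $\int hZ=0$. Splitting off a multiple of $Q_\lambda$ gives (2.1). Uniformity follows from compactness of $I$.

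A *medium* is a triple $(D,W,\zeta)$ in which $D$ is an exterior domain, $W$ satisfies (V), and $\zeta\in C^\infty(\mathbb R^N;[0,1])$ vanishes near $\mathbb R^N\setminus D$ and equals $1$ outside a compact set. A superscript $0$ refers to the *free medium* $(\mathbb R^N,0,1)$. On $H=H^1_0(D)$ put
$$e(h)=|\nabla h|^2+(1+W)h^2,\qquad\|h\|^2=\int e(h),$$
$$J(h)=\frac12\int\big(|\nabla h|^2+(\lambda+W)h^2\big)-\int F(h).$$
By (V) and Sobolev's inequality on unit balls, this norm is equivalent to the $H^1$ norm, with constants depending on $W$. For the same reason,
$$\beta(R):=\sup_{\|h\|_{H^1}\le1}\int_{|y|>R}Wh^2\longrightarrow0\quad\text{as }R\to\infty. \tag{2.2}$$

For a finite set $X\subset\mathbb R^N$, let $d=d(X)$ be the least distance between its points, with $d=\infty$ if $|X|\le1$. Define
$$\omega=|\nabla\zeta|^2+(1-\zeta)^2+W\zeta^2,\qquad \tau^2=\tau(X)^2=\max_{x\in X}\int\omega(y)e^{-|y-x|/2}dy,$$
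$$\sigma=\min(1,p-2),\qquad b=\tfrac12+\tfrac\sigma4,\qquad \theta=\tau+e^{-b\sqrt\lambda d}.$$
We always assume $d\ge2$ and $\tau\le1$. Write $Q_x=Q_\lambda(\cdot-x)$, $S=\sum_{x\in X}Q_x$ and $U=\zeta S$.

Since $\sum_xe^{-\varepsilon|y-x|}\le C_\varepsilon$ and $\sqrt\lambda>0.7$,
$$\sum_x\big(Q_x+|\nabla Q_x|+|\dot Q_x|+|\nabla\dot Q_x|\big)(y)\le Ce^{-\operatorname{dist}(y,X)/2}.$$
Consequently, for $P=S$ or $P=\dot S$,
$$\|(1-\zeta)P\|_{H^1}^2+\int W\zeta^2P^2\le C|X|\tau^2, \tag{2.3}$$
and the same integrals over any unit ball are at most $C\tau^2$.

Choose $\varepsilon>0$ with $(1-\varepsilon)(1+\sigma)/2=b$. Summing $Q_xQ_{x'}\le Ce^{-(1-\varepsilon)\sqrt\lambda d}e^{-\varepsilon(|y-x|+|y-x'|)/2}$ over $x'\neq x$ gives
$$\big(Q_x(S-Q_x)\big)^{(1+\sigma)/2}\le C\theta e^{-c|y-x|}. \tag{2.4}$$
We combine this with the following inequality, valid for bounded $t,t'\ge0$:
$$t\big((t+t')^{p-2}-t^{p-2}\big)\le C\min(t,t')\max(t,t')^{p-2}\le C(tt')^{(1+\sigma)/2}. \tag{2.5}$$

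Let $\ell_x(h)=\int hZ(\cdot-x)\in\mathbb R^N$. On the Hilbert space $\mathcal H=H\times(\mathbb R^N)^X$ consider the $C^2$ functional
$$\mathcal L(h,a)=J(h)-\sum_xa_x\cdot\ell_x(h).$$
Besides the Hilbert norms $\|\cdot\|$, we use local norms on $\mathcal H$ and $\mathcal H^*$:
$$|(h,a)|_*=\sup_z\Big(\int_{B_1(z)}e(h)\Big)^{1/2}+\max_x|a_x|,$$
$$|(h^*,a^*)|_*=\sup\{h^*(\varphi):\|\varphi\|\le1,\ \varphi\text{ supported in a unit ball}\}+\max_x|a^*_x|.$$

The equation for $Q_x$ gives
$$J'(U)\varphi=\int\Big(\sum_xf(Q_x)-f(S)\Big)\varphi+O\Big(\int\omega^{1/2}e^{-\operatorname{dist}(\cdot,X)/2}e(\varphi)^{1/2}\Big). \tag{2.6}$$
Here $f(S)-\sum f(Q_x)=\sum Q_x(S^{p-2}-Q_x^{p-2})$ is controlled by (2.4) and (2.5). Also $\ell_x(U)=O(\theta)$, because $\ell_x(Q_x)=0$ and $b<1$. Therefore
$$|\mathcal L'(U,0)|_*\le C\theta,\qquad\|\mathcal L'(U,0)\|\le C\theta|X|^{1/2},\qquad |(U,0)|_*\le C. \tag{2.7}$$

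### 2.2. The linear problem

For a function $K$, let $[K]=\sup_z\|K\|_{L^{p/(p-2)}(B_1(z))}$. Hölder's and Sobolev's inequalities on unit balls show that multiplication by $K$ maps $H$ to $H^*$ with norm at most $C[K]$, for both kinds of norm. For $v,v'$ bounded in the uniformly local $H^1$ norm, they also give
$$[f'(v)-f'(v')]\le C\sup_z\|v-v'\|^\sigma_{H^1(B_1(z))}. \tag{2.8}$$
Define $q_K(h,\varphi)=\int\nabla h\cdot\nabla\varphi+(\lambda+W-K)h\varphi$ and
$$\langle T_K(h,a),(\varphi,a')\rangle=q_K(h,\varphi)-\sum_x\big(a_x\cdot\ell_x(\varphi)+a'_x\cdot\ell_x(h)\big).$$
Then $\mathcal L''(v,a)=T_{f'(v)}$. A weight $e^\psi$ acts on $\mathcal H$ by $(h,a)\mapsto(e^\psi h,(e^{\psi(x)}a_x))$, and on $\mathcal H^*$ by transposition.

**Lemma 4.** *There are $\varepsilon_0>0$ and $\eta\in(0,1/4]$ such that, if $1/d$, $\tau$ and $[K-f'(S)]$ are at most $\varepsilon_0$, then $T_K$ is invertible and*
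$$\|e^\psi\xi\|\le C\|e^\psi T_K\xi\|,\qquad|\xi|_*\le C|T_K\xi|_*$$
*for all $\xi\in\mathcal H$ and all bounded $\eta$-Lipschitz functions $\psi$.*

*Proof.* Here $o(1)$ refers to $\varepsilon_0\to0$ and is uniform in all other data.

*Step 1: $\psi=0$.* The functions $\zeta Z_j(\cdot-x)$ are bounded in $H$ and have disjoint supports for different $x$. The matrices $\int\zeta\,(Z_iZ_j)(\cdot-x)$ are uniformly invertible. Hence $\ell=(\ell_x)_x$ has a right inverse $\mathcal R$ of norm at most $C$.

Take radial cutoffs $\chi_x$, equal to $1$ on $B_{1/(4\varepsilon_0)}(x)$ and supported in $B_{1/(3\varepsilon_0)}(x)$. Choose them and $\chi_\infty$ so that $\chi_\infty^2+\sum\chi_x^2=1$ and all first and second derivatives are $O(\varepsilon_0)$. We have $S-Q_x=o(1)$ on the support of $\chi_x$, and $S=o(1)$ on the support of $\chi_\infty$.

Let $h\in\ker\ell$ and $t_x=\int\chi_xhQ_x^{p-1}$, so that $\sum t_x^2\le C\|h\|^2$. The IMS localization formula gives
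$$q_K(h,h)=\sum_{j\in X\cup\{\infty\}}q_K(\chi_jh,\chi_jh)+o(1)\|h\|^2.$$
Apply (2.1) to each $\chi_xh$, keeping the nonnegative term containing $W$. This gives
$$q_K(h,h)\ge c\|h\|^2-C\sum t_x^2. \tag{2.9}$$

Put $\varphi_x=\zeta\chi_xQ_x$. Then $\|\varphi_x-\chi_xQ_x\|_{H^1}^2+\int W\varphi_x^2\le C\tau^2$ and $\ell_x(\varphi_x)=O(\tau)$. Using $A_\lambda Q_\lambda=-(p-2)Q_\lambda^{p-1}$, we get
$$q_K(h,\varphi_x)=-(p-2)t_x+o(1)\Big(\int_{B_{1/(2\varepsilon_0)}(x)}e(h)\Big)^{1/2}.$$
These balls are disjoint. So $\varphi=(\mathrm{Id}-\mathcal R\ell)\sum t_x\varphi_x$ lies in $\ker\ell$ and satisfies
$$\|\varphi\|\le C\|h\|,\qquad q_K(h,\varphi)=-(p-2)\sum t_x^2+o(1)\|h\|^2.$$
With (2.9), this yields $q_K(h,h-C'\varphi)\ge c'\|h\|^2$ for a suitable $C'$. The symmetric form $q_K$ is thus uniformly invertible on $\ker\ell$.

To solve $T_K(h,a)=\xi^*$, use $\mathcal R$ to reduce to $\ell(h)=0$, solve on $\ker\ell$, and determine $a$ by testing on the range of $\mathcal R$. This gives $\|T_K^{-1}\|\le C$.

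*Step 2: weights.* We use the Combes–Thomas conjugation argument. We have $|\nabla\psi|\le\eta$, and $|\psi-\psi(x)|\le\eta$ on the support of $Z(\cdot-x)$. Hence $\|e^\psi T_Ke^{-\psi}-T_K\|\le C\eta$. The first estimate follows for small $\eta$.

Now take $\psi=-\eta\min(|\cdot-z|,n)$ and write $e^\psi=(e^\psi-e^{-\eta n})+e^{-\eta n}$. A partition of unity subordinate to unit balls gives $\|e^\psi\xi^*\|\le C|\xi^*|_*+e^{-\eta n}\|\xi^*\|$. Let $n\to\infty$ and take the supremum over $z$ to get the second estimate. ∎

### 2.3. The nonlinear problem

Call $X$ *admissible* if $d(X)>L_0$ and $\tau(X)<\tau_0$. We will increase $L_0$ and decrease $\tau_0$ finitely many times, depending only on $N$ and $p$. Subsets of admissible sets are admissible.

**Lemma 5.** *There is $\varepsilon_1>0$ such that, for admissible $X$ and $\lambda\in I$, the functional $\mathcal L$ has exactly one critical point $\xi_X=(u_X,a_X)$ in*
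$$\mathcal B=\{\xi:|\xi-(U,0)|_*\le\varepsilon_1\}.$$
*It is $C^1$ in $\lambda$ and in the points of $X$. With $G(X,\lambda)=\mathcal L(\xi_X)=J(u_X)$, we have*
$$|\xi_X-(U,0)|_*\le C\theta\le\varepsilon_1/4,\qquad\|\xi_X-(U,0)\|\le C\theta|X|^{1/2}, \tag{2.10}$$
$$|G(X,\lambda)-\mathcal L(\xi)|\le C\|\mathcal L'(\xi)\|^2\qquad\text{for all }\xi\in\mathcal B, \tag{2.11}$$
$$\int e^{2\eta\operatorname{dist}(\cdot,X)}\big(e(u_X)+e(U)\big)\le C|X|. \tag{2.12}$$

*Proof.* For $\xi,\xi'\in\mathcal B$ we have
$$\mathcal L'(\xi)-\mathcal L'(\xi')=T_K(\xi-\xi'), \tag{2.13}$$
where $K$ is the average of $f'$ along the segment. By (2.3) and (2.8), $[K-f'(S)]\le C(\varepsilon_1+\tau)^\sigma$.

For small $\varepsilon_1$ and $\tau_0$, Lemma 4 therefore applies to $T_K$. It also shows that $\xi\mapsto\xi-T_{f'(S)}^{-1}\mathcal L'(\xi)$ is $\frac12$-Lipschitz on $\mathcal B$ in both norms. By (2.7), this map preserves the closed set $\mathcal B\subset\mathcal H$ when $\theta$ is small. This gives existence, uniqueness and (2.10). The implicit function theorem and uniqueness give the $C^1$ dependence.

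By (2.13), $\|\xi-\xi_X\|\le C\|\mathcal L'(\xi)\|$. Since $\mathcal L''$ is uniformly bounded on $\mathcal B$, Taylor's formula at $\xi_X$ gives (2.11).

Finally, let $\psi=\eta\min(\operatorname{dist}(\cdot,X),n)$. Since $\eta\le1/4$,
$$\|e^\psi U\|^2\le C\int(1+\omega)e^{-\operatorname{dist}(\cdot,X)/2}\le C|X|.$$
As $U$ is bounded, also $\|e^\psi\mathcal L'(U,0)\|^2\le C|X|$. Apply Lemma 4 to (2.13) with $\xi=\xi_X$ and $\xi'=(U,0)$, and let $n\to\infty$. This proves (2.12). ∎

### 2.4. Fixing the mass

Let $E(\lambda)=J^0(Q_\lambda)$. Then $E'(\lambda)=\frac m2\lambda^{1/s}$ and $E''(\lambda)=\int Q_\lambda\dot Q_\lambda>0$. Put
$$g(X,\lambda)=G(X,\lambda)-|X|E(\lambda),\qquad g(\emptyset,\lambda)=0.$$
For $k\ge1$ and admissible $X$ with $|X|\le k$, define
$$\Gamma_k(X)=\min_{\lambda\in I}\Big\{g(X,\lambda)+k\Big(E(\lambda)-\frac{m\lambda}2\Big)\Big\}. \tag{2.14}$$
Comparisons between values of $g$ that are uniform in $\lambda$ pass to $\Gamma_k$.

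**Lemma 6.** *The function $\Gamma_k$ is $C^1$ in the points of $X$. If $|X|=k$ and $X$ is a critical point of $\Gamma_k$, then for some $\lambda\in(1/2,2)$ the function $u=u_X$ satisfies*
$$-\Delta u+(\lambda+W)u=u^{p-1}\text{ in }D,\qquad u\ge0,\qquad\int u^2=km. \tag{2.15}$$

*Proof.* Here $o(1)$ refers to $L_0\to\infty$ and $\tau_0\to0$. We first show that
$$|\partial_\lambda g|+|\partial_\lambda^2g|=o(1)|X|. \tag{2.16}$$
We have $\partial_\lambda G=\frac12\int u^2$ and $\|u-S\|_2=o(1)|X|^{1/2}$. This gives the bound on $\partial_\lambda g$.

Next, $T_{f'(u)}\dot\xi_X+(u,0)=0$. We estimate $T_{f'(u)}(\zeta\dot S,0)+(u,0)$. Each constraint component $\ell_x(\zeta\dot S)$ is $o(1)$. By (2.3) and $A_\lambda\dot Q_\lambda=-Q_\lambda$, the first component equals
$$(u-S)+\big(f'(S)-f'(u)\big)\dot S+\sum_x\big(f'(Q_x)-f'(S)\big)\dot Q_x$$
up to an error $O(\tau|X|^{1/2})$ in $H^*$. The first two terms are $o(1)|X|^{1/2}$ by (2.3), (2.8) and (2.10). So is the third, because it is bounded pointwise by
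$$C\sum_x(S-Q_x)^\sigma|\dot Q_x|\le o(1)\sum_xe^{-|y-x|/2}.$$
Lemma 4 now gives $\|\dot u-\dot S\|_2=o(1)|X|^{1/2}$. Thus $\partial_\lambda^2G=\int u\dot u=|X|(E''(\lambda)+o(1))$, which proves (2.16).

By (2.16), the function minimized in (2.14) has positive second derivative. Its first derivative is negative at $1/2$ and positive at $2$. So it has a unique minimizer $\lambda(X)$, which is interior and $C^1$ in $X$. When $|X|=k$, stationarity in $\lambda$ says that $\int u^2=km$.

At $\lambda=\lambda(X)$, the derivative of $\Gamma_k$ in the $i$-th coordinate of $x\in X$ is
$$\sum_ja_{x,j}\int u\,\partial_iZ_j(\cdot-x).$$
The matrix in this formula is $-\int Z_j\partial_iQ_\lambda+O(\theta)$, which is invertible. At a critical point we therefore have $a_X=0$, that is, $J'(u)=0$. Testing with $u_-$ gives $u\ge0$. ∎

## 3. Comparing configurations

We omit $\lambda$ from the notation. All estimates are uniform in $\lambda\in I$.

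**Lemma 7.** *For admissible singletons, $|g(\{x\})|\le C\tau$. If $X$ is admissible and $x,x'\in X$ satisfy $|x-x'|=d=d(X)$, then*
$$g(X)\le g(X\setminus\{x\})-c\,d^{-(N-1)/2}e^{-\sqrt\lambda d}+C\tau(X).$$

*Proof.* Let $U_x=\zeta Q_x$. By (2.3) and (2.7), $J(U_x)=E(\lambda)+O(\tau)$ and $\|J'(U_x)\|+|\ell_x(U_x)|\le C\tau$. The first claim follows from (2.11).

Let $(u',a')$ be the critical point for $X\setminus\{x\}$. Write $u'=\zeta(S-Q_x)+\phi$, so that $|(\phi,a')|_*\le C\theta$. The point $\xi=(u'+U_x,(a',0))$ lies in $\mathcal B$. The first component of $\mathcal L'(\xi)$ is $J'(U_x)-\mathcal N$, where
$$\mathcal N=f(u'+U_x)-f(u')-f(U_x).$$
We have $|f'(t+U_x)-f'(t)|\le CQ_x^\sigma(1+|t|^{p-2})$. Together with (2.4) and (2.5), this gives
$$|\mathcal N|\le C\theta e^{-c|y-x|}+CQ_x^\sigma\big(|\phi|+|\phi|^{p-1}\big).$$
Summing over unit balls, we get $\|\mathcal N\|_{L^{p/(p-1)}}\le C\theta$. The constraint components satisfy
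$$|\ell_x(u'+U_x)|+\sum_{z\in X\setminus\{x\}}|\ell_z(U_x)|\le C\theta.$$
Hence $\|\mathcal L'(\xi)\|\le C\theta$, with no factor depending on $|X|$. Also $\mathcal L(\xi)=J(u'+U_x)+O(\theta^2)$. By (2.11),
$$G(X)=J(u')+J(U_x)+J'(U_x)u'-\int\Psi(u',U_x)+O(\theta^2),$$
where $\Psi(t,v)=F(t+v)-F(t)-F(v)-f(v)t$.

Formula (2.6) for the singleton $\{x\}$, Cauchy–Schwarz and $|(u',0)|_*\le C$ give $J'(U_x)u'=O(\tau)$.

For $v\ge0$ we have $\Psi(t,v)\ge0$. For $t\le0$ this follows from convexity of $F$. For $t\ge0$ it follows from $\partial_t\Psi=f(t+v)-f(t)-f(v)\ge0$.

In $L^2(B_1(x'))$ we have $u'=Q_{x'}+O(\theta)$ and $\zeta=1+O(\tau)$. So $u'\ge c$ and $\zeta\ge1/2$ on at least half of this ball. On that set $U_x\asymp d^{-(N-1)/2}e^{-\sqrt\lambda d}$ is small, and
$$\Psi(u',U_x)\ge\Psi(c,U_x)\ge f(c)U_x-F(U_x)-cf(U_x)\ge\tfrac12f(c)U_x.$$
This proves the inequality with an additional error $Ce^{-2b\sqrt\lambda d}$. Since $2b>1$, that error is absorbed when $L_0$ is large. ∎

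Now fix $L=L_0+1$ and decrease $\tau_0$ one last time. Lemma 7 gives $\gamma>0$ such that, for admissible sets,
$$|g(\{x\})|\le\gamma/2,\qquad g(X)\le g(X\setminus\{x\})-\gamma\quad\text{if }x,x'\in X,\ |x-x'|=d(X)=L. \tag{3.1}$$
In the free medium $\tau=0$, so removing points one at a time gives
$$g^0(Y)\le0\qquad\text{whenever }d(Y)\ge L. \tag{3.2}$$

**Lemma 8.** *Fix the medium and $k$. Let $X\cup Y$ be admissible with at most $k$ points, where $X\subset B_R$ and $Y\cap B_{6R}=\emptyset$. Put $v=\chi_2u^0_Y$, where $\chi_2$ is a standard cutoff equal to $0$ on $B_{4R}$ and to $1$ outside $B_{5R}$. As $R\to\infty$, uniformly in $X$, $Y$ and $\lambda$, we have $\int Wv^2\to0$ and*
$$g(X\cup Y)=g(X)+g^0(Y)+\Big(\frac12+o(1)\Big)\int Wv^2+O(e^{-\eta R}).$$

*Proof.* Constants may now depend on $k$. The first claim follows from (2.2) and (2.12).

Take $R$ so large that $\zeta=1$ outside $B_R$. Let $\chi_1$ be a cutoff equal to $1$ on $B_{2R}$ and to $0$ outside $B_{3R}$. By (2.12),
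$$\|(1-\chi_1)u_X\|+\|u_Y^0-v\|_{H^1}\le Ce^{-\eta R}.$$
Put $\xi=(\chi_1u_X+v,(a_X,a_Y^0))$. By (2.2), (2.10) and (2.12), its distance in the local norm from the center of the set $\mathcal B$ for $X\cup Y$ is at most $\varepsilon_1/2+o(1)$. Hence $\xi\in\mathcal B$.

The two summands have disjoint supports, so
$$\mathcal L(\xi)=G(X)+G^0(Y)+\frac12\int Wv^2+O(e^{-\eta R}),\qquad\|\mathcal L'(\xi)\|\le Ce^{-\eta R}+\|Wv\|_{H^*}.$$
By Cauchy–Schwarz, $\|Wv\|_{H^*}^2\le\beta(R)\int Wv^2$. Now apply (2.11). ∎

## 4. Existence

Given $\rho$ and $k$, put
$$\kappa=\kappa_k=\Big(\frac{\rho^2}{km}\Big)^{s/2},\qquad D=\kappa\Omega,\qquad W(y)=\kappa^{-2}V(y/\kappa).$$
If $u$ solves (2.15), then $\kappa^{2/(p-2)}u(\kappa\,\cdot)$ has mass $\kappa^{2/s}km=\rho^2$. It solves $(P_\rho)$ with frequency $\kappa_k^2\lambda\asymp k^{-s}$.

A solution determines its frequency. So critical points of $\Gamma_k$ with $|X|=k$, for infinitely many $k$, give infinitely many distinct solutions.

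### Proof of Theorem 1

**Step 1: choice of $\zeta$.** Points have zero $H^1$ capacity when $N\ge2$. So there are $r>0$ and a smooth $\zeta$ with values in $[0,1]$, depending only on $N$ and $p$, such that $\zeta=0$ on $B_{2r}$, $\zeta=1$ outside $B_1$, and
$$\int|\nabla\zeta|^2+(1-\zeta)^2<\tau_0^2/2.$$
Suppose $\kappa\le\kappa_0:=r/R_0$. Then $\mathbb R^N\setminus D\subset B_r$, and for $|z|\ge2r$,
$$\int_{B_r(z)}W\le r^{N-2}M_V(r/\kappa)\le r^{N-2}a_0.$$
Covering $\{|y|\ge2r\}$ by such balls gives $\int W\zeta^2e^{-|y-x|/2}\le C(r)a_0$ for every $x$. Choose $a_0$ with $C(r)a_0<\tau_0^2/2$. Then every $X$ with $d(X)>L_0$ is admissible.

**Step 2: one bump.** Suppose $\kappa_1\le\kappa_0$. By Lemma 8, $\Gamma_1(\{x\})\to\Gamma_1(\emptyset)$ as $|x|\to\infty$. A $C^1$ function on $\mathbb R^N$ with a finite limit at infinity has a critical point. Lemma 6 then gives (c), provided $c_0\le rm^{s/2}$.

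**Step 3: $k$ bumps.** We claim that $\Gamma_k$ has a critical point with $|X|=k$ whenever
$$8\delta(V)/\eta<\kappa_k\le\kappa_0. \tag{4.1}$$
We maximize $\Gamma_k$ over all $X$ with $|X|\le k$ and $d(X)\ge L$.

*The maximum is attained.* After passing to a subsequence, a maximizing sequence splits as $X_n\cup Y_n$. Here the points of $X_n$ converge to those of a set $X$, and the points of $Y_n$ tend to infinity. Either part may be empty. Lemma 8 and (3.2) give
$$\limsup_n\Gamma_k(X_n\cup Y_n)\le\lim_n\Gamma_k(X_n)=\Gamma_k(X).$$
So $X$ is a maximizer.

*We have $d(X)>L$.* Otherwise, by (3.1), removing a point would increase $\Gamma_k$.

*We have $|X|=k$.* By (4.1), $\int We^{\eta|y|/8}=\infty$. Hence there are $y_n$ with $|y_n|\to\infty$ and
$$e^{\eta|y_n|/7}\int_{B_1(y_n)}W\to\infty.$$
Suppose $|X|<k$, and apply Lemma 8 with $Y=\{y_n\}$ and $R=|y_n|/7$. Here $u^0_Y=Q_{y_n}$ and $g^0(Y)=0$. For large $n$, uniformly in $\lambda$,
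$$g(X\cup\{y_n\})-g(X)\ge c\int_{B_1(y_n)}W-Ce^{-\eta|y_n|/7}>0.$$
This contradicts maximality.

Thus $X$ is an interior maximum with $k$ points, which proves the claim.

**Step 4: conclusion.** If $\delta(V)=0$, then (4.1) holds for all large $k$. This proves (a).

For (b), by Step 2 we may assume $\kappa_1>\kappa_0$. The first $k$ with $\kappa_k\le\kappa_0$ satisfies $\kappa_k>2^{-s/2}\kappa_0$. So (4.1) holds for this $k$ if $c_0\le2^{-s/2}\eta r/8$. ∎

### Proof of Theorem 2

**Case $\delta(V)>0$.** This case is a standard minimization. Here $V\in L^1$. Consider
$$\mathcal E(u)=\frac12\int(|\nabla u|^2+Vu^2)-\frac1p\int|u|^p$$
on radial $u\in H_0^1(\Omega)$ with $\|u\|_2\le\rho$. Take a radial $\varphi\in C_c^\infty(\mathbb R^N\setminus\{0\})$ with $\|\varphi\|_2=\rho$. For small $t>0$,
$$\mathcal E\big(t^{N/2}\varphi(t\,\cdot)\big)\le C(t^2+t^N)-ct^{N(p-2)/2}<0.$$
The Gagliardo–Nirenberg inequality gives coercivity, and radial $H^1$ embeds compactly in $L^p$ [S]. So there is a minimizer $u\ge0$ with $\mathcal E(u)<0$. For $t>1$ we have $\mathcal E(tu)<t^2\mathcal E(u)<\mathcal E(u)$, and hence $\|u\|_2=\rho$. By symmetric criticality, $u$ solves $(P_\rho)$.

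**Case $\delta(V)=0$.** Fix a radial $\zeta$ equal to $0$ on $B_1$ and to $1$ outside $B_2$. For large $k$, $(D,W,\zeta)$ is a medium and $\omega\le C\kappa_k^{-2}$.

Let $X_r$ be the vertex set of the regular $k$-gon in $\mathbb R^2\times\{0\}$ with center $0$ and vertex $re_1$. Put $r_k=L/(2\sin(\pi/k))\asymp k$, so that $d(X_{r_k})=L$. Split the integral defining $\tau$ at $|y|=r_k/2$. As $k\to\infty$,
$$\sup_{r\ge r_k}\tau(X_r)^2\le C\kappa_k^{-2}e^{-r_k/8}+\kappa_k^{-2}\,o\big((r_k/\kappa_k)^{-\alpha_*}\big)=o(1),$$
because $\kappa_k\asymp k^{-s/2}$ and $\alpha_*(1+s/2)=s$. Fix any $k\ge3$ so large that every $X_r$ with $r\ge r_k$ is admissible. We make three observations.

First, removing consecutive vertices of $X_{r_k}$ and using (3.1) gives $\Gamma_k(X_{r_k})<\Gamma_k(\emptyset)$.

Second, let $r\to\infty$, with constants now depending on $k$. We have $J^0(S)=kE(\lambda)+O(e^{-cr})$. So (2.7), (2.10) and (2.11) give $g^0(X_r)=O(e^{-cr})$ and $\|u^0_{X_r}-S\|_{H^1}=O(e^{-cr})$. Lemma 8, with $X=\emptyset$ and $Y=X_r$, yields $\Gamma_k(X_r)\to\Gamma_k(\emptyset)$.

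Third, the same estimates give
$$g(X_r)\ge c\int_{B_1(re_1)}W-Ce^{-cr}.$$
Since $W$ is radial and has no exponential moment, the right side is positive for some arbitrarily large $r$.

Therefore $r\mapsto\Gamma_k(X_r)$ attains its maximum at some $r\in(r_k,\infty)$. By uniqueness in Lemma 5, $\Gamma_k$ is $O(N)$-invariant. The symmetries of the polygon then force its gradient with respect to each vertex $x$ to be $tx$, with $t$ independent of the vertex. Stationarity in $r$ gives $t=0$. So $X_r$ is a critical point of $\Gamma_k$, and Lemma 6 applies for every large $k$. ∎

## 5. Nonexistence: proof of Theorem 3

The potential pushes every part of a solution outwards. We show that a solution of small mass has a gap that is too wide for this force to be balanced across it.

Let $(\lambda,u)$ solve $(P_\rho)$. Constants depend only on $N,p,A,\alpha,\Omega$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$. By elliptic regularity and the maximum principle, $u\in C^2(\Omega)$ and $u>0$ in $\Omega$.

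**Step 1: preliminaries.** Extended by zero, $u$ satisfies $-\Delta u\le u^{p-2}u$ weakly in $\mathbb R^N$. Since $2/(p-2)>N/2$, the De Giorgi–Moser bound [HL, Theorem 4.1] applies to such subsolutions $v$. It gives $\sup_{B_{1/2}}v\le C\|v\|_{L^2(B_1)}$ whenever $\|v\|_{L^2(B_1)}\le1$. Rescaling, for $\ell>0$ and $0<\varepsilon\le1$,
$$\int_{B_\ell(x)}u^2\le\varepsilon\ell^{-2/s}\quad\Longrightarrow\quad u^{p-2}\le C\varepsilon^{(p-2)/2}\ell^{-2}\ \text{ on }B_{\ell/2}(x). \tag{5.1}$$
In particular, $u\to0$ at infinity, and $\|u\|_\infty\le C\rho$ for $\rho\le1$.

We have $\lambda\ge0$. Otherwise $-\Delta u\ge|\lambda|u/2$ near infinity, and testing with the first Dirichlet eigenfunction of a large, distant ball gives a contradiction.

For compactly supported Lipschitz $\psi$, testing the equation with $\psi^2u$ gives
$$\int|\nabla(\psi u)|^2+(\lambda+V-u^{p-2})\psi^2u^2=\int|\nabla\psi|^2u^2. \tag{5.2}$$

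**Step 2: the heaviest ball is far away.** Choose $z$ maximizing $\int_{B_{\langle z\rangle/8}(z)}u^2$. Call the maximum $M\in(0,\rho^2]$ and put $R=\langle z\rangle$. We claim that $R\to\infty$ as $\rho\to0$, uniformly over solutions.

Fix a large $T$. For small $\rho$ we have $u^{p-2}\le V/2$ on $B_{2T}$. Use (5.2) with a cutoff between $B_T$ and $B_{2T}$, and cover the annulus by boundedly many balls $B_{\langle x\rangle/8}(x)$. This gives
$$cT^{-\alpha}\int_{B_T}u^2\le CT^{-2}M.$$
If $R\le T/2$, the integral is at least $M$. Since $\alpha<2$, this is impossible for large $T$. The claim follows.

Put $\nu=\lambda+R^{-\alpha}$, $\ell=\nu^{-1/2}$ and $\mathbf e=z/|z|$. For small $\rho$, the ball $B_{R/2}(z)$ lies in $\Omega$, and on it
$$\lambda+V\asymp\nu,\qquad-\partial_{\mathbf e}V\ge cR^{-\alpha-1}. \tag{5.3}$$
By the same covering argument, $\int_{B_{R/2}(z)}u^2\le CM$.

**Step 3: a wide gap.** For a small constant $\varepsilon$, fixed below, set
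$$w=\varepsilon\min\big\{R\nu^{1/2},\ R\nu^{1/2+1/s}\rho^{-2}\big\}.$$
We have $\nu R^\alpha\ge1$, $\frac12+\frac1s=\frac1{\alpha_*}$ and $\alpha\le\alpha_*$. Therefore
$$w\ge\varepsilon(\nu R^\alpha)^{1/2}\min\{R^{1-\alpha/2},\rho^{-2}\}.$$
Hence $w\to\infty$ as $\rho\to0$, and $\nu R^\alpha\le w^2$ for small $\rho$.

Since $w\ell\le\varepsilon R$, the region $R/8<|x-z|<R/4$ contains at least $cR/(w\ell)$ disjoint concentric shells of thickness $8w\ell$. One of them, say $\Sigma=\{|h|<4w\ell\}$ with $h(x)=|x-z|-r$, satisfies
$$\int_\Sigma u^2\le CM\frac{w\ell}R\le C\varepsilon\ell^{-2/s}. \tag{5.4}$$
Fix $\varepsilon$ so small that (5.1) and (5.3) give $u^{p-2}\le(\lambda+V)/2$ on $\{|h|\le3w\ell\}$.

In (5.2) take the Agmon weight $\psi=(e^{\vartheta(3w-|h|/\ell)}-1)_+$. It satisfies $|\nabla\psi|^2\le2\vartheta^2\nu(\psi^2+1)\mathbf 1_\Sigma$. For a small fixed $\vartheta>0$, the term containing $\psi^2$ is absorbed, and we obtain
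$$\int\psi^2(|\nabla u|^2+\nu u^2)\le C\nu\int_\Sigma u^2.$$
For large $w$ we have $\psi\ge e^{\vartheta w}$ on $\{|h|\le\ell\}$. With (5.4), this gives
$$\int_{|h|\le\ell}(|\nabla u|^2+\nu u^2)\le Ce^{-2\vartheta w}\,\nu M\frac{w\ell}R. \tag{5.5}$$

**Step 4: balance of forces.** Let $\chi$ be a cutoff equal to $1$ on $\{h\le0\}$ and to $0$ on $\{h\ge\ell\}$, with $|\nabla\chi|\le C/\ell$. Multiplying the equation by $\chi\,\partial_{\mathbf e}u$ and integrating gives
$$\frac12\int\chi\,\partial_{\mathbf e}V\,u^2=\int(\nabla u\cdot\nabla\chi)\,\partial_{\mathbf e}u-\int\partial_{\mathbf e}\chi\Big(\frac{|\nabla u|^2+(\lambda+V)u^2}2-\frac{u^p}p\Big).$$
Since $\chi=1$ on $B_{R/8}(z)$, (5.3) and (5.5) imply
$$cR^{-\alpha-1}M\le Ce^{-2\vartheta w}\,\nu Mw/R.$$
Thus $1\le C\nu R^\alpha we^{-2\vartheta w}\le Cw^3e^{-2\vartheta w}$. This is impossible for small $\rho$, because $w\to\infty$. ∎

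## References

[AcW] N. Ackermann, T. Weth, *Unstable normalized standing waves for the space periodic NLS*, Anal. PDE 12 (2019); arXiv:1706.06950.

[AM] L. Appolloni, R. Molle, *Normalized Schrödinger equations with mass-supercritical nonlinearity in exterior domains*, arXiv:2503.09262.

[AoW] W. Ao, J. Wei, *Infinitely many positive solutions for nonlinear equations with non-symmetric potentials*, Calc. Var. PDE 51 (2014); arXiv:1210.8209.

[CGNT] S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, *Spectra of linearized operators for NLS solitary waves*, SIAM J. Math. Anal. 39 (2007/08), 1070–1111.

[CPS] G. Cerami, D. Passaseo, S. Solimini, *Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients*, Comm. Pure Appl. Math. 66 (2013), 372–413.

[HL] Q. Han, F. Lin, *Elliptic Partial Differential Equations*, 2nd ed., Courant Lecture Notes 1, AMS, 2011.

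[K] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989), 243–266.

[LM] S. Lancelotti, R. Molle, *Normalized positive solutions for Schrödinger equations with potentials in unbounded domains*, Proc. Roy. Soc. Edinburgh Sect. A (2024), doi:10.1017/prm.2023.78; arXiv:2208.12090.

[LWZ] T. Liu, J. Wei, W. Zou, *Infinitely many positive solutions to nonlinear scalar field equation with nonsmooth nonlinearity*, arXiv:2512.23207.

[PPVV] B. Pellacci, A. Pistoia, G. Vaira, G. Verzini, *Normalized concentrating solutions to nonlinear elliptic problems*, J. Differential Equations 275 (2021), 882–919.

[S] W. A. Strauss, *Existence of solitary waves in higher dimensions*, Comm. Math. Phys. 55 (1977), 149–162.

[SH] L. Song, H. Hajaiej, *Threshold for existence, non-existence and multiplicity of positive solutions with prescribed mass for an NLS with a pure power nonlinearity in the exterior of a ball*, arXiv:2209.06665.

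[WY] J. Wei, S. Yan, *Infinitely many positive solutions for the nonlinear Schrödinger equations in $\mathbb R^N$*, Calc. Var. PDE 37 (2010), 423–439.

[ZZ] Z. Zhang, Z. Zhang, *Normalized solutions of mass subcritical Schrödinger equations in exterior domains*, NoDEA 29 (2022).
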